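\documentclass{article}
\usepackage{amssymb,amsmath}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\ov{\overline}
\def\phi{\varphi}
\def\kappa{\varkappa}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\F{\,{}_2F_1}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\DeclareMathOperator*{\res}{res}

\begin{document}

\begin{center}
\Large\bf An elementary proof of the Plancherel formula\\
for the double index hypergeometric transform
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\sc Abstract.} {\small Neretin's double index hypergeometric transform
expands a function in eigenfunctions of the hypergeometric operator on
the line $\Re z=1/2$. We prove its unitarity and the inversion formula,
with the discrete terms included, using no spectral theory of
differential operators. In a suitable gauge the transform sends the
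fractions $z^{-n-1}$ and $(1-z)^{-n-1}$ to polynomials. The scalar
products of these polynomials are found by one shift of a contour.}

\bigskip

{\bf\large \S1. Motivation and formulation of results.}

\bigskip

{\bf 1.1. The problem.} Tensor products of unitary representations of
the universal covering of ${\rm SL}_2(\R)$ lead to the operator
$$
D=\frac d{dx}\Bigl(\frac14+x^2\Bigr)\frac d{dx}
+\frac{(\alpha+i\beta)^2}{4(1/2+ix)}
+\frac{(\alpha-i\beta)^2}{4(1/2-ix)}+\frac14
$$
in $L^2(\R)$. Its continuous spectrum is double, so the eigenfunction
expansion is a $\C^2$-valued integral transform. Neretin found this
transform in \cite{Ner-main}, Theorems 1.1--1.2, and asked for a shorter
proof.

We know of two proofs. The original one uses the
Weyl--Titchmarsh--Kodaira theorem and computes the jump of the resolvent
with the help of four bases of solutions. The later one,
\cite{Ner-bilateral}, \S2, converts $D$ to a Schr\"odinger operator,
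applies the expansion theorem of one-dimensional scattering theory, and
inverts a Gram matrix obtained from the asymptotics at $\pm\infty$. The
norms of the discrete eigenfunctions are quoted there from the
literature. In both proofs, completeness is supplied by a general
theorem on differential operators.

Our proof does not use the operator $D$. We check the Plancherel formula
on rational functions, and completeness comes from the density of
polynomials. Apart from standard properties of the $\Gamma$-function, we
need the residue theorem, uniqueness for Fourier series and integrals,
and the textbook facts on $\F$ listed in 1.3.

\smallskip

{\bf 1.2. Sources of the method.} Koornwinder \cite{Koo} discovered that
index transforms send elementary bases to polynomial ones. The Jacobi
transform produces the Wilson polynomials, and the Whittaker transform
produces the continuous dual Hahn polynomials; see also
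\cite{Ner-index}, \S4. Combined with the Plancherel formula, this yields
the de Branges--Wilson integral \cite{dB}, \cite{Wil}; see
\cite{Ner-survey}, \S2. We argue in the opposite direction.

Our Lemma 2.1 is a known special case of the three-parameter form of
that integral. We prove it in full, and the method of obtaining a
recurrence by shifting the contour is also known, cf.\ \cite{KM}. Up to
a factor of modulus 1, our rational functions span the same space as the
system (3.1) of \cite{Ner-main} with $p=\alpha-1$, $q=\beta$. The image
of that system is computed there as an application of the theorem. The
point of the present note is that for these $p$, $q$ the problem splits
into two scalar problems, in each of which the image consists of Taylor
coefficients of the kernel.

\smallskip

{\bf 1.3. Notation.} Throughout, $\alpha,\beta,x\in\R$ and
$$
z=\tfrac12+ix,\qquad \ov z=1-z,\qquad \gamma=\alpha+i\beta .
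$$
Powers and the function $\F$ have their principal values. We abbreviate
$$
\Gamma(a\pm\mu)=\Gamma(a+\mu)\Gamma(a-\mu),\qquad
(a\pm\mu)_n=(a+\mu)_n(a-\mu)_n,
$$
where $(a)_n=a(a+1)\cdots(a+n-1)$.

The following facts are in \cite{AAR}, 2.2--2.3. The transformations of
Pfaff and Euler are
\begin{align*}
\F[A,B;C;z]&=(1-z)^{-A}\F\bigl[A,C-B;C;\tfrac z{z-1}\bigr]\tag{1.1}\\
&=(1-z)^{C-A-B}\F[C-A,C-B;C;z].\tag{1.2}
\end{align*}
For $C\notin\Z$ there is Gauss's connection formula
\begin{multline*}
\frac{\F[A,B;A+B-C+1;1-z]}{\Gamma(A+B-C+1)}
=\frac{\Gamma(1-C)\F[A,B;C;z]}{\Gamma(A-C+1)\Gamma(B-C+1)}+\\
+\frac{\Gamma(C-1)}{\Gamma(A)\Gamma(B)}\,
z^{1-C}\F[A-C+1,B-C+1;2-C;z].\tag{1.3}
\end{multline*}
If $A-B\notin\Z$, then, as $\zeta\to\infty$ in the half-plane
$\Re\zeta\le1/2$,
\begin{equation*}
\F[A,B;C;\zeta]=O\bigl(|\zeta|^{-\Re A}+|\zeta|^{-\Re B}\bigr).\tag{1.4}
\end{equation*}

{\bf 1.4. The transform.} Let $\alpha\ge0$ and $\gamma\notin\Z$. For
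$s>0$ put
$$
Q_1(x,s)=\Gamma(\gamma)\,z^{-\gamma/2}\,\ov z^{\,\gamma/2-1/2-is}
\F\Bigl[\begin{matrix}1/2-\alpha+is,\ 1/2-i\beta+is\\1-\gamma\end{matrix};
\frac z{z-1}\Bigr],
$$
and let $Q_2(x,s)$ be the same expression with $(\alpha,\beta)$ replaced
by $(-\alpha,-\beta)$. Set
$$
R(s)=\begin{pmatrix}r_{11}&r_{12}\\r_{21}&r_{22}\end{pmatrix}
=\begin{pmatrix}
\Gamma(\frac12-\alpha\pm is)&\Gamma(\frac12-i\beta\pm is)\\[2pt]
\Gamma(\frac12+i\beta\pm is)&\Gamma(\frac12+\alpha\pm is)
\end{pmatrix}.
$$
This matrix is Hermitian, and (3.4) below shows that it is positive
definite. Denote by $H_{\alpha,\beta}$ the Hilbert space of pairs
$\phi=(\phi_1(s),\phi_2(s))$ with the norm
$$
\|\phi\|^2=\frac1{4\pi^2}\int_0^\infty
\sum_{i,j}\ov{\phi_i(s)}\,r_{ij}(s)\,\phi_j(s)\,
\frac{ds}{|\Gamma(2is)|^2}.
$$
The transform of a function $f$ is the pair
\begin{equation*}
\phi_j(s)=\int_{-\infty}^\infty f(x)\,\ov{Q_j(x,s)}\,dx,
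\qquad j=1,2.\tag{1.5}
\end{equation*}
As with the Fourier transform, such integrals are first taken for
compactly supported $f\in L^2(\R)$, and the operator is then extended by
continuity.

\smallskip

{\sc Theorem 1.1} (Neretin). {\it Suppose $0\le\alpha\le1/2$ and
$\gamma\ne0$.}

a) {\it Formula {\rm(1.5)} defines a unitary operator from $L^2(\R)$
onto $H_{\alpha,\beta}$.}

b) {\it With convergence in $L^2(\R)$,}
\begin{equation*}
f(x)=\lim_{L\to\infty}\frac1{4\pi^2}\int_0^L
\sum_{i,j}Q_i(x,s)\,r_{ij}(s)\,\phi_j(s)\,\frac{ds}{|\Gamma(2is)|^2}.
\tag{1.6}
\end{equation*}

{\bf 1.5. The case $\alpha>1/2$.} For integers $k$ with
$0\le k<\alpha-1/2$ put
$$
\Theta_k(x)=\Gamma(\gamma)\,z^{-\gamma/2}\,\ov z^{\,-\ov\gamma/2}
\F[-k,k-2\alpha+1;1-\gamma;z],\qquad
d_k=\frac{2\alpha-2k-1}{k!\,\Gamma(2\alpha-k)},
$$
and $\theta_k=\int f\,\ov{\Theta_k}\,dx$. Let $W_{\alpha,\beta}$ be the
space of vectors $\theta=(\theta_k)$ with the norm
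$\|\theta\|^2=\frac1{2\pi}\sum d_k|\theta_k|^2$.

\smallskip

{\sc Theorem 1.2} (Neretin). {\it Suppose $\alpha>1/2$ and
$\gamma\notin\Z$. Then $J:f\mapsto(\phi,\theta)$ is a unitary operator
from $L^2(\R)$ onto $H_{\alpha,\beta}\oplus W_{\alpha,\beta}$. Its
inverse is given by {\rm(1.6)} with the additional term
$\frac1{2\pi}\sum d_k\theta_k\Theta_k(x)$.}

\smallskip

{\sc Remark.} We have corrected three misprints in the arXiv text of
\cite{Ner-main}. There, $Q_1$ and $\Theta_k$ carry the factor
$1/\Gamma(\gamma)$ instead of $\Gamma(\gamma)$, the integrals in $s$
carry $1/2\pi$ instead of $1/4\pi^2$, and $R$ is transposed in the
scalar product (though not in the inversion formula). Our spectral
density agrees with the one Neretin gives in \cite{Ner-bilateral},
Proposition 2.2. We also omit the coordinate $k=\alpha-1/2$, whose
weight $d_k$ is zero.

\smallskip

{\bf 1.6. The diagonal form.} Fix $\beta$. For any real $\alpha$ such
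that $\gamma\ne1,2,3,\dots$, put
$$
a=\tfrac12-i\beta,\qquad b=\tfrac12+i\beta,\qquad c=\tfrac12-\alpha,
$$
so that $a+b=1$ and $a+c=1-\gamma$. Define
\begin{align*}
P_\alpha(\zeta,\mu)&=\frac{\F[a+\mu,a-\mu;a+c;\zeta]}{\Gamma(a+c)},\\
w_\alpha(\mu)&=\frac{\Gamma(a\pm\mu)\Gamma(b\pm\mu)\Gamma(c\pm\mu)}
{\Gamma(\pm2\mu)},\qquad
\rho_k=\frac{\pi^2d_k}{|\sin\pi\gamma|^2}.
\end{align*}
Let $\Sigma_\alpha$ consist of the points $\mu=is$ with $s>0$ and the
points $\mu=c+k$ with $0\le k<\alpha-1/2$. Thus $\mu^2$ is real on
$\Sigma_\alpha$. We equip this set with the positive measure
$\sigma_\alpha$ given by
$$
\int h\,d\sigma_\alpha=\frac1{2\pi}\int_0^\infty h(is)\,w_\alpha(is)\,ds
+\sum_{0\le k<\alpha-1/2}\rho_k\,h(c+k).
$$

{\sc Proposition 1.3.} {\it Let $\alpha\ge0$ and
$\gamma\ne1,2,3,\dots$. The formulae
$$
U_+f(\mu)=\int_{-\infty}^\infty f(x)\,\ov{P_\alpha(z,\mu)}\,\frac{dx}{2\pi},
\qquad
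U_-f(\mu)=\int_{-\infty}^\infty f(x)\,\ov{P_{-\alpha}(\ov z,\mu)}\,
\frac{dx}{2\pi}
$$
define a unitary operator $U=(U_+,U_-)$ from $L^2(\R,dx/2\pi)$ onto
$L^2(\sigma_\alpha)\oplus L^2(\sigma_{-\alpha})$.}

\smallskip

{\bf 1.7. Plan of the paper.} In \S2 we prove Proposition 1.3. In \S3 we
obtain Theorems 1.1 and 1.2 from it by completing a square.

\bigskip

{\bf\large \S2. Proof of the diagonal form.}

\nopagebreak
\bigskip

In 2.1--2.3 the parameter $\alpha$ may have either sign, as in 1.6.

\smallskip

{\bf 2.1. Moments of the measure.} Since $a+b=1$, the reflection formula
gives
\begin{equation*}
w_\alpha(\mu)=2\mu\,T(\mu)\,\Gamma(c\pm\mu),\tag{2.1}
\end{equation*}
where
$$
T(\mu)=-\frac{\pi\sin2\pi\mu}{\sin\pi(a+\mu)\sin\pi(b+\mu)}
=\pi\cot\pi(a+\mu)+\pi\cot\pi(b+\mu).
$$
The function $T$ is odd, has period 1, and is bounded away from its
poles. In particular $w_\alpha(is)\le{\rm const}\cdot|s\,\Gamma(c+is)|^2$.
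The poles of $\Gamma$ are real and simple, so Stirling's formula gives
\begin{equation*}
0<w_\alpha(is)\le{\rm const}\cdot e^{-3s},\qquad s>0,\tag{2.2}
\end{equation*}
locally uniformly in $\alpha$.

\smallskip

{\sc Lemma 2.1.} {\it The polynomials
$e_{m,n}(\mu)=(a\pm\mu)_m(b\pm\mu)_n$ satisfy}
$$
\int e_{m,n}\,d\sigma_\alpha=(m+n)!\;\Gamma(a+c+m)\,\Gamma(b+c+n).
$$

{\sc Proof.} Both sides are continuous in $\alpha$. For the left side
this follows from (2.2) and the fact that $\rho_k\to0$ as
$\alpha\downarrow k+1/2$. So we may assume $2c\notin\Z$. For
$0\le k<\alpha-1/2$ we have
$T(c+k)=-\pi\sin(2\pi c)/|\sin\pi\gamma|^2$, and by reflection
\begin{equation*}
\res_{\mu=c+k}w_\alpha
=-\frac{(-1)^k}{k!}\,2(c+k)\,T(c+k)\,\Gamma(2c+k)=-\rho_k.\tag{2.3}
\end{equation*}

Take a polynomial $q$ with $q(\mu-1)=q(-\mu)$, and put
\begin{align*}
G(\mu)&=q(\mu)\,T(\mu)\,\Gamma(c+1+\mu)\,\Gamma(c-\mu),\\
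\widetilde q(\mu)&=\frac{(c+\mu)q(\mu)-(c-\mu)q(-\mu)}{2\mu}.
\end{align*}
Then $\widetilde q$ is an even polynomial, and by (2.1)
$$
G(\mu)-G(\mu-1)=\widetilde q(\mu)\,w_\alpha(\mu),\qquad
G(-1-\mu)=-G(\mu).
$$
The function $G$ decays exponentially in the strip $-1\le\Re\mu\le0$.
Integrating it around this strip, we find that
$\frac1\pi\int_0^\infty\widetilde q(is)\,w_\alpha(is)\,ds$ equals the
sum of its residues there.

The poles $-a$, $-b$ of $T$ together contribute
$2q(-a)\Gamma(a+c)\Gamma(b+c)$. If $c>0$, there are no other poles. If
$c<0$, there are two more, namely the point $c+N\in(-1,0)$ with integer
$N$, and the point $-1-c-N$. Their residues are equal because
$G(-1-\mu)=-G(\mu)$. Since $G$ is regular at $c-1$, telescoping and
(2.3) give
$$
\res_{\mu=c+N}G=\sum_{k=0}^N\res_{\mu=c+k}\bigl(G(\mu)-G(\mu-1)\bigr)
=-\sum_{k=0}^N\rho_k\,\widetilde q(c+k).
$$
In both cases we arrive at
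\begin{equation*}
\int\widetilde q\,d\sigma_\alpha=q(-a)\,\Gamma(a+c)\,\Gamma(b+c).\tag{2.4}
\end{equation*}

For $q=1$ this is the lemma with $m=n=0$. Next, let $A=a+m$, $B=b+n$ and
$$
q(\mu)=(a+\mu)_{m+1}(a-\mu)_m(b+\mu)_{n+1}(b-\mu)_n
=(A+\mu)(B+\mu)\,e_{m,n}(\mu).
$$
The condition $q(\mu-1)=q(-\mu)$ holds because
$(a+\mu-1)(b+\mu-1)=(a-\mu)(b-\mu)$. Moreover, $q(-a)=0$ and
$$
\widetilde q=(\mu^2+AB+Ac+Bc)\,e_{m,n}=(A+B)(A+c)\,e_{m,n}-e_{m+1,n}.
$$
So, by (2.4), passing from $m$ to $m+1$ multiplies the integral by
$(m+n+1)(a+c+m)$. By symmetry, passing from $n$ to $n+1$ multiplies it
by $(m+n+1)(b+c+n)$. \hfill$\square$

\smallskip

{\bf 2.2. Images of rational functions.} For $n\ge0$ put
$$
f_n(x)=\ov z^{\,-n-1},\qquad g_n(x)=z^{-n-1},
$$
and let $V$ be the linear span of all these functions. Write
$\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(\R,dx/2\pi)$.

Suppose that $h(\zeta)=\sum h_n\zeta^n$ extends holomorphically to
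$\Re\zeta<1$ and is $O(|\zeta|^{-1/2})$ at infinity in $\Re\zeta\le1/2$.
Closing the line $\Re\zeta=1/2$ to the left, we get
\begin{equation*}
\langle h(z),f_n\rangle
=\frac1{2\pi i}\int\frac{h(\zeta)\,d\zeta}{\zeta^{n+1}}=h_n,\qquad
\langle h(z),g_n\rangle
=\frac1{2\pi i}\int\frac{h(\zeta)\,d\zeta}{(1-\zeta)^{n+1}}=0.\tag{2.5}
\end{equation*}
The choice $h=(1-\zeta)^{-m-1}$ and complex conjugation give
\begin{equation*}
\langle f_m,f_n\rangle=\langle g_m,g_n\rangle=\binom{m+n}n,\qquad
\langle f_m,g_n\rangle=0.\tag{2.6}
\end{equation*}

We may also choose $h=P_\alpha(\cdot,\mu)$ with $\mu\in\Sigma_\alpha$,
since
\begin{equation*}
P_\alpha(\zeta,\mu)=O(|\zeta|^{-1/2})\qquad
\text{for }\zeta\to\infty,\ \Re\zeta\le1/2.\tag{2.7}
\end{equation*}
For $\mu=is$ this is (1.4). For $\mu=c+k$ it follows from (1.2), which
gives
\begin{equation*}
\Gamma(1-\gamma)\,P_\alpha(\zeta,c+k)
=(1-\zeta)^{-\ov\gamma}\F[-k,k-2\alpha+1;1-\gamma;\zeta],\tag{2.8}
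\end{equation*}
a function of order $O(|\zeta|^{k-\alpha})$. On $\Sigma_\alpha$ the
complex conjugates of the Taylor coefficients of $P_\alpha$ are
$$
p^\alpha_n(\mu)=\frac{(b\pm\mu)_n}{n!\,\Gamma(b+c+n)}.
$$
This is a polynomial in $\mu^2$ of degree exactly $n$. By (2.5) and the
substitution $x\mapsto-x$,
\begin{equation*}
Uf_n=(p_n^\alpha,\,0),\qquad Ug_n=(0,\,p_n^{-\alpha}).\tag{2.9}
\end{equation*}
Finally, Lemma 2.1 says precisely that
\begin{equation*}
\int p_m^\alpha\,\ov{p_n^\alpha}\,d\sigma_\alpha=\binom{m+n}n.\tag{2.10}
\end{equation*}

{\bf 2.3. Density.} Let $X=L^2(\R,|z|^{1/2}dx)$. This space contains $V$
and is continuously and densely embedded in $L^2(\R)$.

\smallskip

{\sc Lemma 2.2.} a) {\it $V$ is dense in $X$.}

b) {\it Polynomials in $\mu^2$ are dense in $L^2(\sigma_\alpha)$.}

\smallskip

{\sc Proof.} a) Since $z+\ov z=1$, the space $V$ contains
$(z/\ov z)^n\,\ov z^{\,-1}$ for every $n\in\Z$. Let $h\in X$ be
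orthogonal to $V$. The complex measure
$\ov{h(x)}\,\ov z^{\,-1}|z|^{1/2}dx$ is finite by the Cauchy--Schwarz
inequality. The injective map $x\mapsto z/\ov z$ carries it to a measure
on the circle whose Fourier coefficients all vanish. Hence $h=0$.

b) Let $h$ be orthogonal to all $\mu^{2n}$. By (2.2), the function
$\int h(\mu)\cosh(t\mu)\,d\sigma_\alpha$ is holomorphic in the strip
$|\Im t|<1$. All its derivatives at $t=0$ vanish, so it is zero. As
$t\to+\infty$, the contribution of the half-line $\mu=is$ stays bounded,
while the functions $\cosh t(c+k)$ grow at distinct exponential rates.
Therefore $h(c+k)=0$ for all $k$. It follows that the cosine transform
of the integrable function $h(is)w_\alpha(is)$ is zero, and $h=0$.
\hfill$\square$

\smallskip

{\bf 2.4. End of the proof.} By (2.6), (2.9) and (2.10), the operator
$U$ is isometric on $V$. By Lemma 2.2, both $V$ and $UV$ are dense.
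Hence $U|_V$ extends to a unitary operator $\widetilde U$ from
$L^2(\R,dx/2\pi)$ onto $L^2(\sigma_\alpha)\oplus L^2(\sigma_{-\alpha})$.

It remains to see that $\widetilde U$ is given by the integrals. Let
$f\in X$; this covers all compactly supported $f\in L^2(\R)$. Choose
$v_j\in V$ converging to $f$ in $X$. By (2.7), for each
$\mu\in\Sigma_{\pm\alpha}$ the functional $f\mapsto U_\pm f(\mu)$ is
continuous on $X$. So $Uv_j\to Uf$ pointwise, while
$Uv_j\to\widetilde Uf$ in norm. Thus $\widetilde Uf=Uf$, and
Proposition 1.3 is proved. \hfill$\square$

\bigskip

{\bf\large \S3. Passage to the matrix form.}

\nopagebreak
\bigskip

We treat Theorems 1.1 and 1.2 together. So $\alpha\ge0$,
$\gamma\notin\Z$, and $W_{\alpha,\beta}=0$ if $\alpha\le1/2$.

\smallskip

{\bf 3.1. The kernels.} Put
$$
u(x)=z^{-\gamma/2}\,\ov z^{\,\ov\gamma/2},\qquad
\kappa=\Gamma(\gamma)\Gamma(1-\gamma)=\frac\pi{\sin\pi\gamma}.
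$$
Note that $|u|=1$. Pfaff's formula (1.1) gives
\begin{align*}
Q_1&=\Gamma(\gamma)\,u\,\F[a+is,a-is;1-\gamma;z],\\
Q_2&=\Gamma(-\gamma)\,u\,z^\gamma
\F[\tfrac12+\alpha+is,\tfrac12+\alpha-is;1+\gamma;z].
\end{align*}
Use the definition of $P_\alpha$, formula (1.3) with $A=a+is$,
$B=a-is$, $C=1-\gamma$, and formula (2.8). They give, respectively,
\begin{equation*}
Q_1=\kappa uP_\alpha(z,is),\quad
\frac{Q_1}{r_{22}}+\frac{Q_2}{r_{12}}=uP_{-\alpha}(\ov z,is),\quad
\Theta_k=\kappa uP_\alpha(z,c+k).\tag{3.1}
\end{equation*}
Let $h_\pm=U_\pm(\ov uf)$. Since $\ov{r_{12}}=r_{21}$ and $r_{22}>0$, we
obtain
\begin{equation*}
\begin{gathered}
\phi_1(s)=2\pi\ov\kappa\,h_+(is),\qquad
\theta_k=2\pi\ov\kappa\,h_+(c+k),\\
r_{21}\phi_1(s)+r_{22}\phi_2(s)=2\pi\,r_{21}r_{22}\,h_-(is).
\end{gathered}\tag{3.2}
\end{equation*}
These relations define a linear bijection between arbitrary measurable
pairs $(h_+,h_-)$ and arbitrary measurable data $(\phi,\theta)$.

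\smallskip

{\bf 3.2. Unitarity.} By the reflection formula,
$$
\frac{\pi^2}{r_{12}r_{21}}=\sinh^2\pi s+\cosh^2\pi\beta,\qquad
\frac{\pi^2}{r_{11}r_{22}}=\sinh^2\pi s+\cos^2\pi\alpha.
$$
The difference of these expressions is $|\sin\pi\gamma|^2$, and therefore
\begin{equation*}
\det R=|\kappa|^{-2}\,r_{11}r_{22}r_{12}r_{21}.\tag{3.3}
\end{equation*}
Completing the square and using (3.2), (3.3), we get
\begin{align*}
\sum_{i,j}\ov{\phi_i}\,r_{ij}\,\phi_j
&=\frac{\det R}{r_{22}}\,|\phi_1|^2
+\frac1{r_{22}}\,|r_{21}\phi_1+r_{22}\phi_2|^2\\
&=4\pi^2\,r_{12}r_{21}\bigl(r_{11}|h_+|^2+r_{22}|h_-|^2\bigr).\tag{3.4}
\end{align*}
By the definitions in 1.6,
$$
\frac{r_{12}r_{21}r_{11}}{|\Gamma(2is)|^2}=w_\alpha(is),\qquad
\frac{r_{12}r_{21}r_{22}}{|\Gamma(2is)|^2}=w_{-\alpha}(is),\qquad
|\kappa|^2d_k=\rho_k,
$$
and $\sigma_{-\alpha}$ has no atoms. Consequently
$$
\|\phi\|^2+\|\theta\|^2
=2\pi\Bigl(\int|h_+|^2d\sigma_\alpha+\int|h_-|^2d\sigma_{-\alpha}\Bigr).
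$$
By Proposition 1.3, the right side equals $\int|f|^2dx$, and $(h_+,h_-)$
ranges over all of $L^2(\sigma_\alpha)\oplus L^2(\sigma_{-\alpha})$.
Thus $J$ is a unitary operator onto
$H_{\alpha,\beta}\oplus W_{\alpha,\beta}$.

\smallskip

{\bf 3.3. Inversion.} Let $(\phi,\theta)=Jf$, and let $\phi^L$ be $\phi$
multiplied by the indicator of $(0,L]$. By unitarity,
$J^*(\phi^L,\theta)\to f$ in $L^2(\R)$ as $L\to\infty$.

The positive matrix $M(s)=R(s)/|\Gamma(2is)|^2$ is bounded on $(0,L]$,
because the entries of $R$ have at most double poles at $s=0$. Hence
$M\phi$ is square integrable on $(0,L]$. The kernels $Q_j$ are
continuous on $\R\times[0,L]$. So for compactly supported $g\in L^2(\R)$
we may apply Fubini's theorem to the scalar product of $(\phi^L,\theta)$
and $Jg$. This yields
$$
J^*(\phi^L,\theta)(x)=\frac1{4\pi^2}\int_0^L
\sum_{i,j}Q_i(x,s)\,r_{ij}(s)\,\phi_j(s)\,\frac{ds}{|\Gamma(2is)|^2}
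+\frac1{2\pi}\sum_kd_k\theta_k\Theta_k(x).
$$
Letting $L\to\infty$ completes the proof of Theorems 1.1 and 1.2.
\hfill$\square$

\end{document}
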